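\documentclass[12pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A short proof of well-posedness for multiterm\\ fractional wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness theorem of Kaltenbacher and Rundell for wave equations with several fractional damping terms. Two scalar resolvent functions have nonnegative real part in a half plane, and the energy estimates follow from this by Fourier inversion and Plancherel's identity. The argument also removes the smallness condition on the final time and the lower order coefficients, and it needs no time regularity of the source beyond square integrability.
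\end{abstract}

\noindent{\small{\bf Keywords:} fractional damping, multiterm wave equation, well-posedness, positive real function\\
{\bf MSC 2020 classification:} 35R11, 35L05, 45K05}

\section{Introduction}

Sound in tissue and elastic waves in rock lose energy at a rate that behaves like a power of the frequency. Stress--strain laws with fractional time derivatives reproduce this behaviour, and they lead to wave equations in which several orders of differentiation compete. Kaltenbacher and Rundell \cite{KR} study how these orders and their coefficients can be recovered from time traces. The result that they call their main theorem, \cite[Theorem 2.1]{KR}, gives existence, uniqueness and an energy estimate for the underlying initial value problem. Our purpose is to prove it more simply.

The proof in \cite{KR} tests a Galerkin approximation with a fractional derivative of the solution. It draws on coercivity and norm equivalence theorems in fractional Sobolev spaces, distinguishes several configurations of the orders, absorbs the lower order terms by a smallness assumption, and concludes with Gronwall's inequality and weak limits. For energy methods applied to related models, including ones with space-dependent coefficients, see \cite[Chapter 7]{KRbook} and \cite{KN,Meliani,OS}.

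Here we write each Fourier coefficient of the solution explicitly in the Laplace domain and estimate it by means of one observation: a function with nonnegative Fourier transform is bounded by its value at zero, and this value also determines the integral of the transform. The first fact yields the $L^\infty$ bounds in time and the second the borderline $L^2$ bounds. Nothing beyond textbook Fourier analysis is quoted.

The ingredients have a long history. Bounding resolvents through positive definiteness is a classical device for Volterra equations with kernels of positive type, see \cite[Chapter 1]{Pruss} and \cite[Chapter 16]{GLS}. Picard, Trostorff and Waurick \cite{PTW} obtain weighted $L^2$ well-posedness for fractional material laws from positivity of the symbol, absorbing lower order terms by a large exponential weight as we do. Laplace transform constructions for distributed order wave equations on the line are given in \cite{BO,KOZ}, and the modal formulas appear in \cite[Section 2.3]{KR}, where convergence of the series is deduced from the energy estimate. What we add is the reverse deduction of the whole energy estimate from these formulas.

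Subsection~\ref{sec:model} fixes the model. In section~\ref{sec:forward} we estimate the scalar resolvent, prove well-posedness, and read off the theorem of \cite{KR} as Corollary~\ref{cor:KR}.

\subsection{The model}\label{sec:model}

Let $\A$ be a nonnegative selfadjoint operator on $H=L^2_w(\Omega)$ with an orthonormal basis of eigenfunctions $\varphi_n$ and eigenvalues $\lambda_n$. Let $V=\dot H^1(\Omega)$ be the domain of $\A^{1/2}$ with the graph norm. The problem is
\begin{equation}\label{eqn:pde}
\begin{aligned}
&\sum_{j=0}^J d_j\partial_t^{2+\gamma_j}u+\sum_{k=0}^K b_k\partial_t^{\alpha_k}\A u=r\quad\mbox{in }(0,T),\\
&u(0)=u_0,\quad u_t(0)=u_1,\quad u_{tt}(0)=u_2\ \mbox{ if }\gamma_J>0,
\end{aligned}
\end{equation}
with real constant coefficients and orders $0\le\gamma_0<\dots<\gamma_J\le1$, $0\le\alpha_0<\dots<\alpha_K\le1$. We abbreviate $\gamma=\gamma_J$, $\alpha=\alpha_K$, $d=d_J$, $b=b_K$, set $u_2=0$ if $\gamma=0$, and assume throughout that
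\begin{equation}\label{eqn:hyp}
d_0,\dots,d_J\ge0,\qquad d,b>0,\qquad\mbox{and either }\ \gamma<\alpha\ \mbox{ or }\ \gamma=\alpha,\ K=0.
\end{equation}
All of this is assumed in \cite{KR}, where $d_0$ is normalised to one. We put no condition on $b_0,\dots,b_{K-1}$. The symbols of the equation are
\[
P(s)=\sum_j d_js^{2+\gamma_j},\qquad Q(s)=\sum_k b_ks^{\alpha_k},\qquad \omega(s)=P(s)+\lambda Q(s),
\]
so that $Q(0)=b_0$ if $\alpha_0=0$ and $Q(0)=0$ otherwise.

Let $I^\theta$ be convolution with $t^{\theta-1}/\Gamma(\theta)$, let $I^0$ be the identity, and write $D^\theta v=w$ when $v=I^\theta w$. The Caputo derivative is $\partial_t^\theta u=D^\theta\bigl(u-\sum_{0\le i<\theta}t^iu_i/i!\bigr)$. In terms of
\[
v=u-u_0-tu_1,
\]
the time integral of \eqref{eqn:pde} is
\begin{equation}\label{eqn:int}
\sum_j d_jD^{1+\gamma_j}v+\sum_k b_kI^{1-\alpha_k}\A v
=I^1r+\sum_{\gamma_j>0}d_jI^{1-\gamma_j}u_2-Q(0)\,t\A u_0-\sum_k b_kI^{2-\alpha_k}\A u_1 .
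\end{equation}
As in \cite{KR}, we solve the problem in this integrated form.\footnote{The formula displayed in \cite{KR} has the correction terms that belong to positive $\gamma_j$ and $\alpha_k$. If vanishing orders are read as limits of positive ones, then the term with $Q(0)$ is absent and the sum containing $u_2$ runs over all $j$. The proof below is the same under that convention.} By a \emph{solution} we mean a function $u\in L^2(0,T;V)$ such that $D^{1+\gamma}v\in L^2(0,T;H)$ and \eqref{eqn:int} holds in $L^2(0,T;V^*)$.

\section{The forward problem}\label{sec:forward}

\subsection{Resolvent estimates}

We work in a half plane $\Re s\ge\sigma$ with $\sigma\ge1$, and integrals $\int\cdots d\xi$ are taken along the line $s=\sigma+i\xi$. If $F=\hat f$ is a Laplace transform, we write
\[
\|F\|_p=\|e^{-\sigma t}f\|_{L^p(0,\infty)},\qquad p\in\{2,\infty\}.
\]
Every $F$ to which this notation is applied is holomorphic in the half plane, and is either $O(|s|^{-\kappa})$ with $\kappa>\frac12$ or a bounded multiple of the transform of an $L^2$ function. So $f$ exists by the Paley--Wiener theorem; we extend it by zero to $t<0$. Plancherel's identity and Young's convolution inequality give
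\begin{equation}\label{eqn:rules}
\|F\|_2^2=\frac1{2\pi}\int|F|^2\,d\xi,\qquad
\|FG\|_\infty\le\|F\|_2\|G\|_2,\qquad
\|s^{-\kappa}F\|_p\le\sigma^{-\kappa}\|F\|_p\quad(\kappa\ge0).
\end{equation}
In particular, lowering a power of $s$ never increases a norm.

\begin{lemma}\label{lem:pos}
Let $F$ be holomorphic for $\Re s\ge\sigma$ and real for real $s$. Suppose that $\Re F\ge0$ and $F(s)=a/s+O(|s|^{-1-\epsilon})$ for some $a,\epsilon>0$. Then $\|F\|_\infty\le a$ and $\int\Re F\,d\xi=\pi a$.
\end{lemma}

\begin{proof}
Since $F-a/s$ is integrable along the line, it is the transform of a continuous function on $\mathbb R$ that vanishes for $t\le0$. Hence the real function $f$ is continuous on $[0,\infty)$ with $f(0)=a$. The even function $\phi(t)=e^{-\sigma|t|}f(|t|)$ has Fourier transform $2\Re F(\sigma+i\xi)$. This is nonnegative, and it is integrable because $\Re(1/s)=\sigma/|s|^2$. By Fourier inversion, $|\phi(t)|\le\frac1\pi\int\Re F\,d\xi=\phi(0)=a$.
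\end{proof}

The constants implied by $\lesssim$ and $\gtrsim$ will not depend on $s$, $\lambda$, $T$ or the data. Put
\[
\J=\{j:\ d_j>0,\ \gamma_j<\alpha\},\qquad \theta_j=\tfrac12(3+\gamma_j+\alpha),
\]
and note that $\theta_j\le2+\gamma_j$ and $\theta_j<\frac52$ for $j\in\J$.

\begin{lemma}\label{lem:res}
There is $\sigma\ge1$ such that, for all $\lambda\ge0$, the function $\omega$ has no zeros in $\Re s\ge\sigma$ and
\begin{align}
&\|s^{1+\gamma}/\omega\|_\infty+\lambda^{1/2}\|s^{\gamma}/\omega\|_\infty+\lambda\|s^{\alpha-1}/\omega\|_\infty\lesssim1,\label{eqn:A}\\
&\|s^{1+\gamma}/\omega\|_2+\lambda^{1/2}\|s^{\alpha}/\omega\|_2\lesssim1,\label{eqn:B}\\
&|\omega|\gtrsim|s|^{2+\gamma_j},\qquad
\|s^{\theta_j+\gamma-1}/\omega\|_2+\lambda^{1/2}\|s^{\theta_j-1}/\omega\|_2\lesssim1\qquad\mbox{for }j\in\J,\label{eqn:C}\\
&|\omega|\gtrsim|s|^{2+\gamma}+\lambda|s|^\alpha\qquad\mbox{if }\gamma<\alpha.\label{eqn:D}
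\end{align}
\end{lemma}

\begin{proof}
{\bf Step 1.} Positivity.\\
Choose $\sigma\ge1$ so that
\begin{equation}\label{eqn:sigma}
\sum_{k<K}|b_k|\sigma^{\alpha_k-\alpha}\le b/2,
\end{equation}
which gives $|Q|\ge\frac b2|s|^\alpha$. Define
\[
p=\frac{P}{s^{1+\gamma}},\qquad q=\frac{Q}{s^{1+\gamma}},\qquad m=\frac{P}{sQ}.
\]
We use that $\Re s^\kappa\ge\cos(\pi\kappa/2)|s|^\kappa$ for $|\kappa|\le1$. The exponents in $p=\sum_jd_js^{1+\gamma_j-\gamma}$ lie in $[0,1]$, so every term has nonnegative real part, and the last term is $ds$. If $\gamma=\alpha$ and $K=0$, then $q=b/s$ and $m=p/b$. If $\gamma<\alpha$, then $\kappa=1+\gamma-\alpha$ lies in $[0,1)$, and $q\sim bs^{-\kappa}$, $m\sim(d/b)s^\kappa$ as $|s|\to\infty$. After enlarging $\sigma$, we then have $\Re q\gtrsim|s|^{-\kappa}$ and $\Re m\gtrsim|s|^\kappa$. In both cases
\begin{equation}\label{eqn:re}
\Re p\gtrsim1,\qquad\Re q\ge0,\qquad\Re m\gtrsim1,\qquad\Re m\gtrsim|s|^{1+\gamma_j-\alpha}\quad(j\in\J).
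\end{equation}
Thus $\omega=s^{1+\gamma}(p+\lambda q)=sQ\,(m+\lambda/s)$ has no zeros, and
\[
|\omega|\gtrsim|s|^{1+\alpha}\Re m+\lambda|s|^{1+\gamma}\Re q .
\]
This proves \eqref{eqn:D} and the first part of \eqref{eqn:C}. Moreover, for each fixed $\lambda$, Lemma~\ref{lem:pos} applies to
\[
R=\frac{s^{1+\gamma}}{\omega}=\frac1{p+\lambda q}\qquad\mbox{and}\qquad S=\frac{P}{s\omega}=\frac1{s+\lambda/m}
\]
with $a=1/d$ and $a=1$, respectively. These two values do not depend on $\lambda$.

\smallskip\noindent
{\bf Step 2.} The $L^2$ bounds.\\
We have $\Re R\ge|R|^2\Re p$ and $\Re S\ge\lambda|S/m|^2\Re m=\lambda|Q/\omega|^2\Re m$. Hence, by Lemma~\ref{lem:pos},
\begin{equation}\label{eqn:sum}
\int\frac{|s|^{2+2\gamma}\Re p+\lambda|s|^{2\alpha}\Re m}{|\omega|^2}\,d\xi\lesssim1 .
\end{equation}
Inserting \eqref{eqn:re} gives \eqref{eqn:B} and bounds the last norm in \eqref{eqn:C}. For the other norm in \eqref{eqn:C}, if $\gamma<\alpha$ then \eqref{eqn:D} gives $|s^{\theta_j+\gamma-1}/\omega|\lesssim|s|^{\theta_j-3}$, which is square integrable. If $\gamma=\alpha$, then $p=bm$, so $|s|^{2+2\gamma}\Re p\gtrsim|s|^{2\theta_j}\ge|s^{\theta_j+\gamma-1}|^2$ and \eqref{eqn:sum} applies again.

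\smallskip\noindent
{\bf Step 3.} The $L^\infty$ bounds.\\
The first term in \eqref{eqn:A} is $\|R\|_\infty\le1/d$. The third is the norm of $Y=\lambda s^{\alpha-1}/\omega$, which is finite since $Y=O(|s|^{-2})$. From
\[
bY=\frac1s-S-\sum_{k<K}b_ks^{\alpha_k-\alpha}Y
\]
together with \eqref{eqn:rules} and \eqref{eqn:sigma}, we get $b\|Y\|_\infty\le2+\frac b2\|Y\|_\infty$, that is, $\|Y\|_\infty\le4/b$.

The middle term follows from these two by Landau's interpolation argument. Let $\lambda>0$ and $\hat h=s^{\gamma-1}/\omega=O(|s|^{-3})$. Then $h\in C^1(\mathbb R)$, and we have just shown that $|h''(t)|\lesssim e^{\sigma t}$ and, as $\gamma\le\alpha$, that $|h(t)|\lesssim\lambda^{-1}e^{\sigma t}$. Taylor's formula on $[t-\tau,t]$ gives $|h'(t)|\lesssim(\tau^{-1}\lambda^{-1}+\tau)e^{\sigma t}$, and we take $\tau=\lambda^{-1/2}$.
\end{proof}

\subsection{Well-posedness of the forward problem}

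\begin{theorem}\label{thm:main}
Assume \eqref{eqn:hyp}. For all $T>0$, $u_0,u_1\in V$, $u_2\in H$ and $r\in L^2(0,T;H)$, problem \eqref{eqn:int} has exactly one solution. It belongs to $C([0,T];V)\cap C^1([0,T];H)$ and satisfies $u(0)=u_0$, $u_t(0)=u_1$. Each of the norms
\begin{itemize}
\item[(a)] $\|\partial_t^{1+\gamma}u\|_{L^\infty(0,T;H)}$ and $\|\partial_t^\theta\A^{1/2}u\|_{L^\infty(0,T;H)}$ for $0\le\theta\le\alpha$,
\item[(b)] $\|\partial_t^\theta u\|_{L^2(0,T;H)}$ for $0\le\theta\le\theta_j$, $j\in\J$,
\item[(c)] $\|\partial_t^\theta\A^{1/2}u\|_{L^2(0,T;H)}$ for $0\le\theta<\alpha+\frac12$, provided $\gamma<\alpha$,
\end{itemize}
is at most
\begin{equation}\label{eqn:bound}
Ce^{\sigma T}\bigl(\|u_0\|_V+\|u_1\|_V+\|u_2\|_H+\|r\|_{L^2(0,T;H)}\bigr),
\end{equation}
where $C$ and $\sigma$ depend only on the coefficients, the orders and $\theta$. Moreover, $u\in H^\theta(0,T;H)$ in case (b) and $u\in H^\theta(0,T;V)$ in case (c).

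If $\gamma=0$, then $\|u_1\|_V$ may be replaced by $\|u_1\|_H$ in (a) with $\theta=0$ and in (c) with $\theta\le\frac12(1+\alpha)$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Separation of variables.\\
Extend $r$ by zero beyond $T$, and let a subscript $n$ denote the coefficient with respect to $\varphi_n$. With $\lambda=\lambda_n$, the Laplace transform of the $n$-th component of \eqref{eqn:int} is equivalent to
\begin{equation}\label{eqn:vn}
\hat v_n=\frac1\omega\Bigl(\hat r_n+\sum_{\gamma_j>0}d_js^{\gamma_j-1}u_{2,n}-\frac\lambda s\Bigl[Q(0)u_{0,n}+\sum_kb_ks^{\alpha_k-1}u_{1,n}\Bigr]\Bigr),
\end{equation}
and we take this as the definition of $v_n$. Put
\[
e_n^2=\lambda|u_{0,n}|^2+\lambda|u_{1,n}|^2+|u_{2,n}|^2+\|r_n\|_{L^2(0,T)}^2 .
\]
Then $\hat v_n$ is the sum of $\hat r_n/\omega$ and a fixed number of terms $cs^{-\kappa}X$, where $|c|\lesssim e_n$, $\kappa\ge0$, and $X$ is one of
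\[
X_1=\frac{s^{\gamma-1}}{\omega},\qquad X_2=\frac{\lambda^{1/2}}{s\,\omega}.
\]
By \eqref{eqn:rules}, the factors $s^{-\kappa}$ can be ignored.

\smallskip\noindent
{\bf Step 2.} Estimates for one mode.\\
We claim that, with $j$ as in (b) and $\theta$ as in (c),
\begin{equation}\label{eqn:mode}
\|s^{1+\gamma}\hat v_n\|_\infty+\lambda^{1/2}\|s^\alpha\hat v_n\|_\infty\lesssim e_n,\qquad
\|s^{\theta_j}\hat v_n\|_2\lesssim e_n,\qquad
\lambda^{1/2}\|s^\theta\hat v_n\|_2\lesssim e_n .
\end{equation}
In the first estimate the source term is bounded by \eqref{eqn:B} and $\|F\hat r_n\|_\infty\le\|F\|_2\,e_n$. The other terms are covered by \eqref{eqn:A}, because
\[
s^{1+\gamma}X_1=s^{\gamma-1}\frac{s^{1+\gamma}}\omega,\quad
\lambda^{1/2}s^\alpha X_1=s^{\alpha-1}\frac{\lambda^{1/2}s^\gamma}\omega,\quad
s^{1+\gamma}X_2=\frac{\lambda^{1/2}s^\gamma}\omega,\quad
\lambda^{1/2}s^\alpha X_2=\frac{\lambda s^{\alpha-1}}\omega .
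\]
The second estimate is \eqref{eqn:C}: its first part shows that $|s^{\theta_j}/\omega|\lesssim1$, and its second part bounds $\|s^{\theta_j}X_1\|_2+\|s^{\theta_j}X_2\|_2$. For the third, \eqref{eqn:D} gives $|\omega|\gtrsim\lambda|s|^\alpha$ and $|\omega|\gtrsim\lambda^{1/2}|s|^{1+(\gamma+\alpha)/2}$. Since $\alpha-\gamma\le1$ and $\alpha+\gamma\le2$, it follows that
\[
\lambda^{1/2}|s^\theta/\omega|\lesssim1,\qquad\lambda^{1/2}|s|^\theta\bigl(|X_1|+|X_2|\bigr)\lesssim|s|^{\theta-1-\alpha},
\]
and the last function is square integrable along the line for $\theta<\alpha+\frac12$.

\smallskip\noindent
{\bf Step 3.} Summation.\\
Set $v=\sum_nv_n\varphi_n$ and $u=v+u_0+tu_1$. Squaring and summing \eqref{eqn:mode}, with the powers of $s$ lowered as needed, we obtain (a)--(c) with $D^\theta v$ in place of $\partial_t^\theta u$. The difference $\partial_t^\theta u-D^\theta v$ equals
\[
u_0+tu_1\ \ (\theta=0),\qquad\frac{t^{1-\theta}u_1}{\Gamma(2-\theta)}\ \ (0<\theta\le1),\qquad0\ \ (1<\theta\le2),\qquad-\frac{t^{2-\theta}u_2}{\Gamma(3-\theta)}\ \ (2<\theta<\tfrac52),
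\]
and obeys the same bounds. All terms of \eqref{eqn:int} now lie in $L^2(0,T;V^*)$, and the equation holds componentwise, so $u$ is a solution.

For fixed $n$ we have $\|s^2\hat v_n\|_2<\infty$ by \eqref{eqn:vn}. Hence $v_n\in C^1(\mathbb R)$ and $v_n(0)=v_n'(0)=0$. By the first estimate in \eqref{eqn:mode}, the series for $v$ converges in $C([0,T];V)\cap C^1([0,T];H)$, which gives the continuity and the initial values. By Plancherel's identity, the other two estimates say that $e^{-\sigma t}v$ lies in $H^{\theta_j}(\mathbb R;H)$ and $e^{-\sigma t}\A^{1/2}v$ in $H^\theta(\mathbb R;H)$. As $\theta<\theta_J$ in case (c), this gives the Sobolev regularity.

For the last assertion of the theorem let $\gamma=0$. By linearity we may assume $u_0=0$ and $r=0$. Then $P=ds^2$, so \eqref{eqn:vn} reads $\hat u_n=du_{1,n}/\omega$, and $\partial_t^\theta u=D^\theta u$ for $\theta\le1$. The required bounds are those for the first two terms in \eqref{eqn:A} and, if $\alpha>0$, for the last term in \eqref{eqn:C}, where $\theta_0-1=\frac12(1+\alpha)$.

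\smallskip\noindent
{\bf Step 4.} Uniqueness.\\
If $w$ is the difference of two solutions, then $y=D^{1+\gamma}w_n\in L^2(0,T)$ satisfies
\[
d\,y=-\sum_{j<J}d_jI^{\gamma-\gamma_j}y-\lambda_n\sum_kb_kI^{2+\gamma-\alpha_k}y .
\]
All orders of integration on the right are positive, and $I^\kappa$ has norm at most $\tau^{-\kappa}$ with respect to $\|e^{-\tau t}y\|_{L^2(0,T)}$. Taking $\tau$ large shows that $y=0$.
\end{proof}

It remains to translate this into the notation of \cite{KR}. Let $k_*$ be the first index with $\alpha_{k_*}\ge\gamma$, and write $\alpha_*=\alpha_{k_*}$. Up to a constant factor in each term, the energy $\mathcal E_\gamma+\mathcal E_\alpha$ of \cite{KR} is
\[
\begin{aligned}
\mathcal E(t)={}&\sum_{\gamma_j<\alpha_*}d_j\|\partial_t^{(3+\gamma_j+\alpha_*)/2}u\|_{L^2(0,t;H)}^2+1_{\gamma=\alpha_*}\|\partial_t^{1+\gamma}u\|_{L^\infty(0,t;H)}^2\\
&+\|\partial_t^{\alpha_*}\A^{1/2}u\|_{L^\infty(0,t;H)}^2+\sum_{k>k_*}\|\partial_t^{(1+\alpha_*+\alpha_k)/2}\A^{1/2}u\|_{L^2(0,t;H)}^2 .
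\end{aligned}
\]
The solution space $U_\gamma\cap U_\alpha$ used there is defined by the following conditions.
\begin{itemize}
\item $U_\gamma$: \ $u\in H^{(3+\gamma+\alpha_*)/2}(0,T;H)$ if $\gamma<\alpha_*$, and $\partial_t^{1+\gamma}u\in L^\infty(0,T;H)$ if $\gamma=\alpha_*$.
\item $U_\alpha$: \ $u\in H^{(1+\alpha+\alpha_*)/2}(0,T;V)$ if $k_*<K$. If $k_*=K$, then $\partial_t^\alpha u\in L^\infty(0,T;V)$, and $u\in H^{\alpha+(1-\epsilon)/2}(0,T;V)$ for $0<\epsilon<\alpha-\max\{\alpha_{K-1},\gamma\}$, a range that is empty when $\gamma=\alpha$.
\end{itemize}

\begin{corollary}[{\cite[Theorem 2.1]{KR}}, without the smallness condition]\label{cor:KR}
Assume \eqref{eqn:hyp} and let $T>0$, $u_0,u_1\in V$, $u_2\in H$ and $r\in H^{\alpha_*-\gamma}(0,T;H)$. Then the time integrated initial value problem has a unique solution $u\in U_\gamma\cap U_\alpha$, and
\[
\mathcal E(t)\le Ce^{2\sigma t}\bigl(\|u_0\|_V^2+C_0+\|r\|_{H^{\alpha_*-\gamma}(0,t;H)}^2\bigr),\qquad0<t<T,
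\]
where $C_0=\|u_1\|_V^2+\|u_2\|_H^2$ if $\alpha_*>0$ and $C_0=\|u_1\|_H^2$ if $\alpha_*=0$.
\end{corollary}

\begin{proof}
The restriction of $u$ to $(0,t)$ is the solution on that interval, so \eqref{eqn:bound} holds with $t$ in place of $T$. The $L^2$ norm of $r$ is at most its $H^{\alpha_*-\gamma}$ norm. Since $\gamma\le\alpha_*\le\alpha$, the first sum in $\mathcal E$ is covered by (b), and the two $L^\infty$ terms by (a). If $k>k_*$, then $\gamma<\alpha$ and $\frac12(1+\alpha_*+\alpha_k)<\alpha+\frac12$, so the last sum is covered by (c). The same comparisons, with $\alpha+\frac12(1-\epsilon)<\alpha+\frac12$, give $u\in U_\gamma\cap U_\alpha$. Finally, $\alpha_*=0$ forces $\gamma=0$, and then the last assertion of Theorem~\ref{thm:main} gives the smaller value of $C_0$.
\end{proof}

\begin{remark}\rm
The smallness condition of \cite{KR} has been replaced by the choice of $\sigma$, which is always possible. Like the theorem itself, the proof is confined to constant $b_k$ and $d_j$. A variable sound speed or density is allowed, since it is part of $\A$.
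\end{remark}

\begin{remark}\rm
The results on the inverse problem in \cite[Section 3]{KR} are separate statements and are not reproved here. The first of them, \cite[Theorem 3.1(i)]{KR}, needs a further hypothesis when the excitations are unknown. Indeed, let $\A=-\partial_x^2$ on $(0,\pi)$ with Dirichlet conditions, and consider
\[
u_{tt}+c^2\A u+b\,\partial_t^\alpha\A u=g(t)f(x)
\]
with zero initial data. For $(c^2,b,f)=(4,4,\sin x)$ and $(c^2,b,f)=(1,1,\sin2x)$ the solutions are $y(t)\sin x$ and $y(t)\sin2x$, where in both cases $y''+4y+4\partial_t^\alpha y=g$. Their time traces at $x=\pi/3$ agree, although the coefficients differ.
\end{remark}

\end{document}
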